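\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\Finf}{\mathbf{F}_{\infty}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\oo}{\mathbf{o}}

\keywords{finiteness properties, Lodha--Moore group, piecewise projective, Thompson's group, Bruhat--Tits tree}
\subjclass[2020]{Primary: 20F65; Secondary: 20E08, 57M07}

\begin{document}

\title[The Lodha--Moore group is of type $F_\infty$]{A short proof that the Lodha--Moore group is of type $\textup{F}_{\infty}$}
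\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lodha's theorem that the Lodha--Moore group is of type $\Finf$. The group acts on a space of step functions from the real line to the Bruhat--Tits tree of $\PGL_2(\Q_2)$. This space is a directed union of products of trees, and hence is contractible. It carries an invariant cell structure with finitely many orbits of cells in each dimension, and the cell stabilizers are finite products of Higman--Thompson groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group with a nonabelian free subgroup is nonamenable, and the von Neumann--Day problem concerned the converse. Ol'shanskii refuted the converse \cite{Olsh}, and Ol'shanskii and Sapir did so for finitely presented groups \cite{OlshSap}. Monod then found counterexamples that act on the line by piecewise projective homeomorphisms \cite{Monod}, and Lodha and Moore found a finitely presented one of this kind \cite{LodhaMoore}. Their group $G$ has the three generators
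\[
a(t)=t+1,\qquad
b(t)=\begin{cases}
t & t\le 0,\\
\frac{t}{1-t} & 0\le t\le \frac12,\\
3-\frac1t & \frac12\le t\le 1,\\
t+1 & t\ge 1,
\end{cases}
\qquad
c(t)=\begin{cases}
\frac{2t}{1+t} & t\in[0,1],\\
t & t\notin[0,1].
\end{cases}
\]

The first two of these generate Thompson's group $F$. Brown and Geoghegan showed that $F$ is \emph{of type} $\Finf$, meaning that it has a classifying space all of whose skeleta are finite \cite{BrownGeoghegan}. Lodha proved the same for $G$, which thereby became the first known counterexample of type $\Finf$ \cite{Lodha}. (A proof that $F$ itself is nonamenable has recently appeared; see \cite{OpenAI,KimLodha}.) The purpose of this article is to give a much simpler proof of Lodha's theorem.

\begin{thm}[Lodha]\label{main}
There is a connected CW complex $X$, with an action of $G$ by homeomorphisms that permute the cells, for which:
\begin{enumerate}
\item $X$ is contractible;
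\item in each dimension there are only finitely many $G$-orbits of cells;
\item every cell stabilizer is of type $\Finf$.
\end{enumerate}
Consequently $G$ is of type $\Finf$.
\end{thm}

We know of two earlier proofs, and in both the hard step is contractibility. Lodha assembles a complex on the cosets of $F$ with the help of a normal form for $G$. He deduces simple connectivity from the rewriting procedure of \cite{LodhaMoore}, and asphericity from an algorithm that enlarges each finite subcomplex to a nonpositively curved cube complex. Farley's proof that $G$ is of type $\Finf$ \cite{Farley}, which covers several related groups, uses a complex of expansions. It requires a complete rewriting system, an ``intermediate value theorem'' for subdivision trees, and an analysis of descending links. The topology is streamlined in \cite{FarleyExp}, but that paper still depends on the combinatorics of \cite{Farley}.

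Here $X$ is a space of step functions with values in a tree, and it is contractible because the tree is. We need no normal form, presentation, curvature condition or link computation, and we use no result of \cite{Lodha,LodhaMoore,Farley,FarleyExp}. Besides textbook facts, we quote only Brown's criterion and Brown's theorem on the Higman--Thompson groups, both of which Lodha also quotes.

Several ingredients come from earlier work. Cubes cut along diagonal hyperplanes are Lodha's \emph{clusters}, and the appearance of ternary forests in the stabilizers is also due to him. We expect that $X$ is isomorphic to his complex, although we neither prove nor use this. The formula by which a piecewise projective group acts on a space of maps is taken from Monod \cite[\S3.2]{MonodComments}, who applies it to maps into the probability measures on $\PP(\Q_p)$ to prove nonamenability. The Farey model of $F$ is Thurston's (see \cite[\S7]{Cannon}). A local description of $G$ by M\"obius maps is the starting point of \cite{Farley}, and complexes organized by singular points appear in \cite{BHM}. Our contribution is the space of tree-valued step functions together with its cell structure.

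\section{Proof strategy}

The projective pieces of elements of $G$ have rational coefficients, so they act on the $2$-adic tree $T$. This gives an action of $G$ on step functions $\R\to T$. The functions with a prescribed set of breakpoints form a product $T^m$, and $X$ is the directed union of these products.

The product cell structures do not fit together, since adding a breakpoint embeds $T^m$ diagonally in $T^{m+1}$. We repair this by using each rational number $p$ in two ways: as a point of the line and as an end of $T$. As an end, it orients every edge of $T$. This lets us compare the positions, within their edges, of the values of a function on the two sides of $p$. Call $p$ \emph{singular} if these positions differ. Recording the outcome of every such comparison produces an invariant cell structure, in which a function in a $k$-cell has at most $2k$ singular points. This is done in Section~\ref{sec:complex}.

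In Section~\ref{sec:tilings} we cut a step function into standard pieces, called \emph{tiles}, by means of the Farey tessellation. Each tile splits canonically into two or three smaller ones. In Section~\ref{sec:action} we deduce that, between consecutive singular points, a function is equivalent to one with at most two tiles, and that its symmetries there form a Higman--Thompson group. This gives parts (2) and (3) of the theorem.

\section{Preliminaries}

All actions are on the left.

\subsection{Finiteness properties}

We use the following form of Brown's criterion; see \cite[Theorem 7.3.1]{Geoghegan} and \cite[\S1]{Brown}.

\begin{thm}\label{criterion}
Suppose that a group acts on a contractible CW complex by cell permuting homeomorphisms, and that any element preserving a cell fixes it pointwise. If the cells of each dimension fall into finitely many orbits and all cell stabilizers are of type $\Finf$, then the group is of type $\Finf$.
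\end{thm}

Let $n\ge2$ and $r\ge 1$. An element of the \emph{Higman--Thompson group} $F_{n,r}$ is a pair of finite ordered $n$-ary forests, each with $r$ roots, having equally many leaves. Pairs are taken up to attaching an $n$-caret to the $i$th leaf of both forests, and are multiplied by the rule $(\mathcal S',\mathcal S'')(\mathcal S,\mathcal S')=(\mathcal S,\mathcal S'')$.

\begin{thm}[{Brown \cite[\S4]{Brown}}]\label{brown}
Every $F_{n,r}$ is of type $\Finf$.
\end{thm}

Thompson's group is $F=F_{2,1}$. It is generated by the following two tree pairs, in which leaves are given by their binary addresses \cite{Cannon}:
\begin{equation}\label{gens}
(00,01,1)\mapsto(0,10,11),\qquad (0,100,101,11)\mapsto(0,10,110,111).
\end{equation}

\subsection{The Bruhat--Tits tree}

Let $\Gamma$ be the group of M\"obius maps given by integer matrices with determinant in $\{1,2,4,8,\dots\}$. It preserves $\PP(\Q)$ and the orientation of the circle $\PP(\R)$. Let $\delta\in\Gamma$ be the map $t\mapsto 2t$.

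We recall the tree $T$ of $\PGL_2(\Q_2)$ from \cite[Chapter II, \S1]{Serre}. Its vertices are the homothety classes of $\Z_2$-lattices in $\Q_2^2$. Two classes are adjacent if they have representatives nested with index $2$. The result is a $3$-regular tree, whose ends are equivariantly identified with $\PP(\Q_2)$. Let $o$ be the class of $\Z_2^2$. The ray from $o$ to a reduced fraction $m/n$ (with $\infty=1/0$) passes through the classes of $\Z_2(m,n)+2^k\Z_2^2$ for $k\geq0$.

We give each edge length $1$ and regard $T$ as a topological space. Its \emph{open cells} are its vertices and open edges. The following facts can be read off from the description above.

\begin{enumerate}
\item[(T1)] The stabilizer of $o$ in $\Gamma$ is $\PSL_2(\Z)$. Indeed, a primitive integer matrix fixes $o$ exactly when its determinant is odd.
\item[(T2)] The line $A\subset T$ joining the ends $0$ and $\infty$ has vertices $\delta^k o$ for $k\in\Z$. The edge $e=[o,\delta o]$ separates the reduced fractions with even numerator, which lie beyond $\delta o$, from those with odd numerator.
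\item[(T3)] $\Gamma$ is transitive on vertices and on edges. Indeed, $\PSL_2(\Z)$ is transitive on the neighbours of $o$, and $\delta o$ is one of them.
\end{enumerate}

For $p\in\PP(\Q)$ and $x\in T$ we define a number $h_p(x)\in[0,1)$. If $x$ is a vertex, then $h_p(x)=0$. Otherwise $h_p(x)$ is the distance from $x$ to the endpoint of its edge that is farther from the end $p$. Write $\bar 0=0$, and $\bar s=1-s$ for $0<s<1$. Three properties are immediate.

\begin{enumerate}
\item[(H1)] $h_{\gamma p}(\gamma x)=h_p(x)$ for all $\gamma\in\Gamma$.
\item[(H2)] $h_p$ vanishes exactly on the vertices, and maps each open edge isometrically onto $(0,1)$.
\item[(H3)] If $x$ lies on the line joining the ends $p$ and $q$, then $h_q(x)=\overline{h_p(x)}$.
\end{enumerate}

\subsection{The group $H$}

An \emph{interval} will mean a nondegenerate closed subinterval of $[-\infty,\infty]$ with endpoints in $\Q\cup\{\pm\infty\}$. An increasing homeomorphism $g$ between intervals is \emph{piecewise} $\Gamma$ if its domain can be cut into finitely many intervals, on each of which $g$ agrees with an element of $\Gamma$. We write $g_t\in\Gamma$ for the piece of $g$ immediately to the right of $t$. The chain rule reads $(fg)_t=f_{g(t)}\,g_t$.

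Let $H$ be the group of piecewise $\Gamma$ homeomorphisms of $[-\infty,\infty]$ whose first and last pieces fix $o$. By (T1), this condition says that those pieces are integer translations. Inspection of $a,b,c$ shows that $G\le H$. We work with $H$ until Proposition~\ref{equal}, which shows that $G=H$.

\section{The complex $X$}\label{sec:complex}

\begin{defn}
Let $X$ be the set of right continuous step functions $\phi\colon\R\to T$ that have finitely many discontinuities, all rational, and satisfy $\phi(t)=o$ for large $|t|$. Let $\oo\in X$ be the constant function. By the chain rule, the formula
\begin{equation}\label{action}
(g\phi)(g(t))=g_t\,\phi(t)
\end{equation}
defines an action of $H$ on $X$.
\end{defn}

The \emph{jump} of $\phi$ at $p\in\Q$ is
\[
j_p(\phi)=h_p(\phi(p))-h_p(\phi(p^-)),
\]
where $\phi(p^-)$ is the value just to the left of $p$. The pieces of $g\in H$ on the two sides of $p$ both send $p$ to $g(p)$. Hence (H1) gives
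\begin{equation}\label{jump}
j_{g(p)}(g\phi)=j_p(\phi).
\end{equation}

\begin{defn}\label{cells}
Write $\phi\sim\psi$ if the following both hold.
\begin{enumerate}
\item[(a)] For each $t\in\R$, the points $\phi(t)$ and $\psi(t)$ lie in the same open cell of $T$.
\item[(b)] For each $p\in\Q$, the jumps $j_p(\phi)$ and $j_p(\psi)$ have the same sign ($+$, $-$ or $0$).
\end{enumerate}
\end{defn}

Our aim in this section is the following.

\begin{prop}\label{contractible}
The $\sim$-classes are the open cells of a contractible CW complex structure on $X$, and $H$ acts by cell permuting homeomorphisms.
\end{prop}

\subsection{Cells and contractibility}

For $P=\{p_0<\dots<p_m\}\subset\Q$, let $X_P$ consist of the functions in $X$ whose discontinuities lie in $P$. Recording the values on $[p_0,p_1),\dots,[p_{m-1},p_m)$ identifies $X_P$ with the cube complex $T^m$.

\begin{lem}\label{subdivision}
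The set $X_P$ is a union of $\sim$-classes. These classes are the open cells of a subdivision of $T^m$ in which each cube is cut into finitely many convex polytopes.
\end{lem}

\begin{proof}
Let $\phi\in X_P$, $\psi\sim\phi$ and $q\in\Q\setminus P$. Then $\psi(q^-)$ and $\psi(q)$ lie in the same open cell of $T$, and $j_q(\psi)=0$. By (H2) they are equal. Hence $\psi\in X_P$.

For points of $X_P$, condition (a) says that they lie in the same open cube $\sigma_1\times\dots\times\sigma_m$. By (H2), the sign of $j_{p_i}$ is constant on this open cube unless $0<i<m$ and both $\sigma_i$ and $\sigma_{i+1}$ are edges. In that case, in terms of isometric coordinates $u_i,u_{i+1}\in[0,1]$ on these edges, the sign records the position relative to one of the hyperplanes
\[
u_i=u_{i+1}\qquad\text{or}\qquad u_i=1-u_{i+1}.
\]
Cut the closed cube along the hyperplanes that arise in this way. The open polytopes in its interior are then exactly the $\sim$-classes there.

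It remains to check that these subdivisions agree on faces. The hyperplane coming from $p_i$ does not cut an open face on which $u_i$ or $u_{i+1}$ is constant. On any other face, it restricts to the hyperplane that $p_i$ defines for that face. So the subdivision of a cube induces the subdivision of each of its faces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contractible}]
If $P\subset P'$, the inclusion $X_P\to X_{P'}$ repeats some coordinates and inserts others equal to $o$. It is therefore an embedding that is affine on cubes. It takes open cells onto open cells, because in both complexes these are $\sim$-classes. Thus $X_P$ is a subcomplex of $X_{P'}$, and the directed union $X=\bigcup_P X_P$ is a CW complex in the weak topology.

Any compact subset of $X$ lies in some $X_P\cong T^m$, which is contractible. By Whitehead's theorem $X$ is contractible.

Let $g\in H$. Whenever $P$ contains the breakpoints of $g$, the map $g\colon X_P\to X_{g(P)}$ is a product of automorphisms of $T$. So $g$ is continuous, as is $g^{-1}$. By \eqref{action} and \eqref{jump}, it preserves the relation $\sim$.
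\end{proof}

\subsection{Blocks}

A point $p\in\Q$ is \emph{singular} for $\phi$ if $j_p(\phi)\neq0$. The singular points depend only on the open cell of $\phi$. They cut $[-\infty,\infty]$ into finitely many intervals, the \emph{blocks} of $\phi$. Note that $\phi$ need not be constant on a block.

By (H2), the two values of $\phi$ at a nonsingular point are either both vertices or both nonvertices. So in the interior of a block, either all the values of $\phi$ are vertices or none is. We speak of a \emph{vertex block} or an \emph{edge block} accordingly. Unbounded blocks are vertex blocks. Two vertex blocks are never adjacent, since the jump between them would be $0$.

\begin{lem}\label{dimension}
The dimension of the open cell containing $\phi$ is the number of edge blocks of $\phi$. An element of $H$ that preserves a cell fixes it pointwise.
\end{lem}

\begin{proof}
Choose $P$ with $\phi\in X_P$. Inside an open cube of $X_P$, the open cell of $\phi$ is defined by the equations $j_p=0$ at the nonsingular points of $P$, together with strict inequalities. By (H2), the equations tie together the coordinates within each edge block and leave one free coordinate per edge block. Explicitly, if $q_1,\dots,q_k$ are the left endpoints of the edge blocks, then
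\[
\psi\mapsto\big(h_{q_1}(\psi(q_1)),\dots,h_{q_k}(\psi(q_k))\big)
\]
identifies the open cell with an open subset of $\R^k$.

If $g$ preserves the cell, then by \eqref{jump} it permutes the finitely many singular points. Being increasing, it fixes each of them. By (H1) it then preserves the $k$ coordinates above.
\end{proof}

\begin{example}
Let $P=\{p_0<p_1<p_2\}$. Each square of $X_P\cong T^2$ is cut into two triangles by the diagonal $j_{p_1}=0$. A function on the open diagonal has the single edge block $[p_0,p_2]$. A function in an open triangle has the two edge blocks $[p_0,p_1]$ and $[p_1,p_2]$.
\end{example}

\section{Tilings}\label{sec:tilings}

For distinct $p,q\in\PP(\Q)$, let $[p,q]$ denote the positively oriented arc of $\PP(\R)$ from $p$ to $q$. We regard intervals other than $[-\infty,\infty]$ as arcs by identifying $-\infty$ with $\infty$.

\subsection{Tiles}

\begin{defn}
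A \emph{tile} is a pair $(I,x)$, where $I=[p,q]$ is a $\Gamma$-translate of the arc $[0,\infty]$ and $x$ is a point on the line of $T$ joining the ends $p$ and $q$. Its \emph{type} is $h_p(x)$.
\end{defn}

By (H1), $\Gamma$ acts on tiles and preserves types.

\begin{lem}\label{rigid}
Given two tiles of the same type, exactly one element of $\Gamma$ takes the first to the second.
\end{lem}

\begin{proof}
We may assume that both arcs are $[0,\infty]$. The stabilizer of this arc in $\Gamma$ is $\langle\delta\rangle$. By (T2), it acts simply transitively on each level set of $h_0$ in $A$.
\end{proof}

The \emph{Farey tessellation} of the hyperbolic plane consists of ideal triangles with vertex set $\PP(\Q)$. Reduced fractions $m/n$ and $m'/n'$ span a side when $|mn'-m'n|=1$. Each side cuts the circle into two arcs, and these arcs are precisely the $\PSL_2(\Z)$-translates of $[0,\infty]$.

\begin{lem}\label{tessellation}
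For each $x\in T$ there is a tessellation $\mathcal F_x$ of the hyperbolic plane by ideal polygons, with vertex set $\PP(\Q)$, such that $(I,x)$ is a tile if and only if the endpoints of $I$ span a side of $\mathcal F_x$. The polygons are triangles if $x$ is a vertex, and quadrilaterals otherwise.
\end{lem}

\begin{proof}
By (T3) we may assume that $x=o$ or that $x$ is interior to $e$. By Lemma~\ref{rigid} and (T1), the tiles $(I,o)$ are the $\PSL_2(\Z)$-translates of $([0,\infty],o)$. So $\mathcal F_o$ is the Farey tessellation.

Let $x$ be interior to $e$. Then $(I,x)$ is a tile if and only if $(I,o)$ is a tile and $e$ separates the endpoints of $I$. By (T2), the latter means that exactly one endpoint has even numerator. The three vertices of a Farey triangle reduce modulo $2$ to the three distinct points of $\PP(\Z/2)$, so exactly one of them has even numerator. Hence exactly one side of each triangle fails the condition. Erasing these sides merges the triangles in pairs into quadrilaterals, and the result is $\mathcal F_x$.
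\end{proof}

Let $(I,x)$ be a tile, and consider the side of $\mathcal F_x$ spanned by its endpoints. The adjacent polygon in the half plane facing $I$ cuts $I$ into two or three arcs. Paired with $x$, these arcs are tiles, the \emph{children} of $(I,x)$. Replacing a tile by its children is called \emph{splitting}. Since $\gamma\mathcal F_x=\mathcal F_{\gamma x}$, splitting commutes with the action of $\Gamma$. By (H3), its effect on types is
\begin{equation}\label{split}
0\to 0,0\qquad\text{and}\qquad s\to s,\bar s,s\quad(0<s<1).
\end{equation}
For instance, if $x$ is interior to $e$, then $[0,\infty]$ splits into $[0,1]$, $[1,2]$ and $[2,\infty]$.

The dual graph of $\mathcal F_x$ is a tree, and repeated splitting of $(I,x)$ reaches every polygon in the half plane facing $I$. Counting a tile among its own descendants, we obtain:
\begin{enumerate}
\item[(S1)] every tile $(J,x)$ with $J\subseteq I$ is a descendant of $(I,x)$;
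\item[(S2)] every point of $I\cap\PP(\Q)$ is an endpoint of a descendant of $(I,x)$.
\end{enumerate}

\subsection{Tilings of step functions}

\begin{defn}
A \emph{tiling} of $\phi\in X$ over an interval $B$ is a sequence of tiles $(I_1,x_1),\dots,(I_r,x_r)$ such that the intervals $I_1,\dots,I_r$ subdivide $B$ from left to right, and $\phi$ equals $x_i$ in the interior of $I_i$. Its \emph{word} is the sequence of types. A \emph{refinement} of it is a tiling obtained by finitely many splittings.
\end{defn}

\begin{lem}\label{tilings}
Let $\phi\in X$ and let $B$ be an interval.
\begin{enumerate}
\item There is a tiling of $\phi$ over $B$. Any tiling has a refinement whose endpoints include a given finite subset of $B\cap \Q$.
\item If $\mathcal S,\mathcal T$ are tilings of $\phi$ over $B$, and the endpoints of $\mathcal S$ include those of $\mathcal T$, then $\mathcal S$ is a refinement of $\mathcal T$.
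\item If $B$ is a block, then the word of any tiling over $B$ is alternating, of the form $s,\bar s,s,\bar s,\dots$, where $s$ depends only on $\phi$ and $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The second statement follows from (S2). For the first, we may cut $B$ into pieces and so assume that $B$ is an arc, in whose interior $\phi$ has a constant value $x$. Any side of $\mathcal F_x$ gives two tiles covering the circle. Split them until the endpoints of $B$ appear, and keep the tiles that lie in $B$.

(2) Each arc of $\mathcal S$ lies in an arc of $\mathcal T$, and the two are paired with the same point of $T$. Now apply (S1).

(3) The first type is $h_p(x)$, where $p$ is the left endpoint of $B$ and $x$ is the value of $\phi$ just to the right of $p$. Suppose that consecutive tiles $(I,x)$ and $(I',x')$ meet at $q$, and that the former has type $s$. Since $q$ is not singular, the latter has type $h_q(x')=h_q(x)$, which is $\bar s$ by (H3).
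\end{proof}

Suppose that $\phi$ and $\psi$ have tilings over $B$ and $B'$ with the same word. For each $i$, Lemma~\ref{rigid} gives a unique element of $\Gamma$ taking the $i$th tile of the one to the $i$th tile of the other. Together these elements form a piecewise $\Gamma$ homeomorphism $B\to B'$, which we call the \emph{matching map}. It carries $\phi|_B$ to $\psi|_{B'}$ in the sense of \eqref{action}. If $B=B'=[-\infty,\infty]$, then its first and last pieces fix $o$, so it belongs to $H$.

\section{The action of $G$ on $X$}\label{sec:action}

Three statements remain to be proved.

\begin{prop}\label{stabilizer}
The stabilizer in $H$ of any cell of $X$ is a finite direct product of groups $F_{2,r}$ and $F_{3,r}$, for various $r$. Moreover $\Stab_H(\oo)=\langle a,b\rangle$.
\end{prop}

\begin{prop}\label{quotient}
For each $k$, there are finitely many $H$-orbits of $k$-cells in $X$.
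\end{prop}

\begin{prop}\label{equal}
$G=H$.
\end{prop}

\subsection{Stabilizers of cells}

\begin{proof}[Proof of Proposition \ref{stabilizer}]
By Lemma~\ref{dimension}, the stabilizer of an open cell is the stabilizer of any point $\phi$ in it. For a block $B$ of $\phi$, let $H_B$ be the group of piecewise $\Gamma$ homeomorphisms of $B$ that carry $\phi|_B$ to itself. An element of $\Stab_H(\phi)$ fixes each singular point, so it restricts to an element of each $H_B$. Conversely, any choice of elements of the groups $H_B$ defines a homeomorphism that fixes $\phi$. Its first and last pieces fix $o$, so it lies in $H$. Hence
\[
\Stab_H(\phi)=\prod_B H_B .
\]

Fix a block $B$ and a tiling $\mathcal T$ of $\phi$ over $B$, with $r$ tiles. Put $n=2$ for a vertex block and $n=3$ for an edge block. The refinements of $\mathcal T$ correspond bijectively to the finite $n$-ary forests with $r$ roots. By Lemma~\ref{tilings}(3), two refinements with equally many tiles have the same word, so they have a matching map in $H_B$. This map is unchanged if we split the $i$th tile of both, because splitting commutes with $\Gamma$. We obtain a homomorphism
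\[
F_{n,r}\to H_B .
\]
It is injective, since a matching map is the identity only if the two tilings coincide.

To see that it is surjective, let $g\in H_B$. Choose a refinement $\mathcal S$ of $\mathcal T$ whose endpoints include the breakpoints of $g$ and the $g$-preimages of the endpoints of $\mathcal T$. Then $g\mathcal S$ is a tiling of $\phi$ over $B$, and its endpoints include those of $\mathcal T$. By Lemma~\ref{tilings}(2) it is a refinement of $\mathcal T$, and $g$ is the matching map from $\mathcal S$ to $g\mathcal S$.

For $\phi=\oo$ there is one block, and we may take $\mathcal T$ to have the arcs $[-\infty,0]$ and $[0,\infty]$. Giving these the addresses $0$ and $1$ identifies $\Stab_H(\oo)\cong F_{2,2}$ with $F$. The elements $a$ and $b$ are the matching maps
\begin{align*}
[-\infty,-1],\,[-1,0],\,[0,\infty]\ &\mapsto\ [-\infty,0],\,[0,1],\,[1,\infty],\\
[-\infty,0],\,[0,\tfrac12],\,[\tfrac12,1],\,[1,\infty]\ &\mapsto\ [-\infty,0],\,[0,1],\,[1,2],\,[2,\infty].
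\end{align*}
These are the two generators in \eqref{gens}.
\end{proof}

\subsection{The quotient}

For $i\ge0$, the map $\gamma_i(t)=i+\frac{t}{1+t}$ lies in $\PSL_2(\Z)$ and sends $[0,\infty]$ onto $[i,i+1]$. For $m\geq 0$, let
\[
Q_m=\gamma_0e\times\dots\times\gamma_{m-1}e\ \subset\ T^m=X_{\{0,1,\dots,m\}}.
\]
This closed cube is a finite subcomplex of $X$, by Lemma~\ref{subdivision}. Each $\gamma_ie$ contains $o$, so $\{\oo\}=Q_0\subset Q_1\subset\cdots$.

\begin{proof}[Proof of Proposition \ref{quotient}]
We show that every $k$-cell has an $H$-translate in $Q_{3k}$. Let $\phi$ be a point of the open cell. Choose a tiling of $\phi$ over each block, and concatenate to get a tiling over $[-\infty,\infty]$ with word $w$.

We claim that $w$ can be obtained by the substitutions \eqref{split} from a word
\[
0,s_0,\dots,s_{m-1},0\qquad\text{with }m\le 3k.
\]
If $k=0$, then $w$ consists of at least two zeros, and we take $m=0$. If $k>0$, then by Lemma~\ref{dimension} there are $k$ edge blocks. There are also two unbounded vertex blocks and at most $k-1$ bounded ones. The word over a vertex block is obtained from the single letter $0$. By Lemma~\ref{tilings}(3), the word over an edge block is obtained from a single letter $s$ if its length is odd, and from a pair $s,\bar s$ if its length is even. This proves the claim.

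Let $x_i$ be the point of $e$ at distance $s_i$ from $o$. Then $([0,\infty],x_i)$ is a tile of type $s_i$, and hence so is $([i,i+1],\gamma_ix_i)$. The point $\psi=(\gamma_0x_0,\dots,\gamma_{m-1}x_{m-1})$ of $Q_m$ therefore has a tiling with arcs
\[
[-\infty,0],\ [0,1],\ \dots,\ [m-1,m],\ [m,\infty]
\]
and word $0,s_0,\dots,s_{m-1},0$. By the claim, some refinement of this tiling has word $w$. The matching map is an element of $H$ that takes $\phi$ to $\psi$. It takes the cell of $\phi$ to the cell of $\psi$, which lies in $Q_{3k}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{equal}]
On $[0,1]$ we have $c=\gamma_0\delta\gamma_0^{-1}$. So $c_i=a^ica^{-i}\in G$ equals $\gamma_i\delta\gamma_i^{-1}$ on $[i,i+1]$ and is the identity elsewhere. Thus $c_i\oo$ has the value $\gamma_i\delta o$ on $[i,i+1)$ and the value $o$ elsewhere. By Lemma~\ref{dimension}, the $0$-cells in $Q_m$ are its corners. These are the points
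\[
c_0^{\epsilon_0}\cdots c_{m-1}^{\epsilon_{m-1}}\,\oo,\qquad \epsilon_i\in\{0,1\},
\]
so they all lie in the orbit $G\oo$.

By the previous proof, every $1$-cell of $X$ lies in $fQ_3$ for some $f\in H$. Its endpoints are therefore $fg_1\oo$ and $fg_2\oo$ with $g_1,g_2\in G$. Suppose that one of them, say the first, equals $g\oo$ with $g\in G$. Then
\[
g^{-1}fg_1\in\Stab_H(\oo)=\langle a,b\rangle\le G.
\]
So $f\in G$, and the second endpoint also lies in $G\oo$. Since $X$ is connected, $G\oo$ contains every $0$-cell. Hence $H=G\cdot\Stab_H(\oo)=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $G=H$ by Proposition~\ref{equal}. Proposition~\ref{contractible} gives the action and part (1), and Proposition~\ref{quotient} gives part (2). Part (3) follows from Proposition~\ref{stabilizer} and Theorem~\ref{brown}, since type $\Finf$ passes to finite direct products. By Lemma~\ref{dimension}, an element preserving a cell fixes it pointwise. So Theorem~\ref{criterion} applies, and $G$ is of type $\Finf$.
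\end{proof}

\section{A question}

For a prime $\ell$, define $H_\ell$ in the same way as $H$, but using integer matrices whose determinant is a power of $\ell$. Thus $H_2=G$. The construction of Section~\ref{sec:complex} applies equally to the tree of $\PGL_2(\Q_\ell)$, and gives an action of $H_\ell$ on a contractible complex. The prime $2$ matters in Lemma~\ref{tessellation}, where we used that every Farey triangle has a vertex with even numerator. Farley \cite{Farley} proves type $\Finf$ for closely related groups associated with $\ell=3$.

\begin{question}
For which primes $\ell$ is $H_\ell$ of type $\Finf$?
\end{question}

\end{document}
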